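\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Qf}{\widetilde{Q}}
\newcommand{\Qs}{\widehat{Q}}

\begin{document}

\title[Elimination of non-interacting species: a short proof]{A short proof of the elimination of non-interacting species in stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J27, 60J28, 92C42}
\keywords{Stochastic reaction networks, continuous-time Markov chain, reduction, two time-scales, error bound}

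\begin{abstract}
We study stochastic reaction networks in which non-interacting species are consumed by reactions with intensities of order $1/\eps$. Hoessly and Wiuf proved that a reduced network without these species approximates the distribution of the original one to order $\eps$ on compact time intervals. Their proof builds on the asymptotic theory of singularly perturbed Markov chains. We derive the theorem from one matrix identity and one integration. The argument is self-contained, gives an explicit error bound that is linear in time, and applies to time-dependent intensities that are merely Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

Biochemical systems with few molecules are commonly described by stochastic reaction networks (SRNs), that is, by continuous-time Markov chains (CTMCs) that count the molecules of each species. Many such systems contain short-lived species, such as enzyme-substrate complexes. It is then desirable to pass to a smaller network in which these species do not appear, and to control the resulting error.

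For deterministic models, reduction by non-interacting species is studied in \cite{FLWW}. For stochastic models, Cappelletti and Wiuf \cite{CW} treated intermediate species, and Hoessly and Wiuf \cite{HW} the larger class of non-interacting species. In the latter work the $Q$-matrix has a fast and a slow part,
$$Q^\eps=\frac1\eps\Qf+\Qs,$$
and the $Q$-matrix $Q^0$ of the reduced SRN is obtained by summing over chains of fast reactions. The main result \cite[Theorem 4.1]{HW} says that the distributions of the two CTMCs differ by $O(\eps)$, uniformly on compact time intervals. It is deduced from the matched asymptotic expansions of Yin and Zhang \cite{YZ}.

We give a direct proof in two steps. First, there is an explicit matrix $M$ such that
$$Q^0=\Qs+M\Qf$$
in all rows belonging to states without non-interacting molecules. Second, this identity implies that if $\mu_0$ is the distribution of the reduced SRN, then $\mu_0+\eps\mu_0M$ solves the forward equation of $Q^\eps$ up to a term of order $\eps$. Stochastic matrices do not amplify this term, and the theorem follows. Adding a first-order correction is a classical device; see \S\,\ref{sec:disc} for its sources.

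As an illustration, take the mass-action network
\begin{equation}\label{eq:example}
S_1\xrightarrow{\ \kappa_1\ }U+S_2\xrightarrow{\ \kappa_2/\eps\ }S_1,\qquad S_2\xrightarrow{\ \kappa_3\ }0,
\end{equation}
started with a single molecule of $S_1$. Once $U$ is created, it is usually consumed almost at once. Occasionally $S_2$ decays first, and then $U$ stays forever. Thus the fast reactions need not remove the non-interacting species from every reachable state. The proof in \cite{HW} has to classify the states where removal fails and separate them from the limit chain. Here, we never examine the dynamics on these states.

The paper is organized as follows. In \S\,\ref{sec:prel} and \S\,\ref{sec:elim} we recall the original and the reduced SRN. The results are stated in \S\,\ref{sec:main} and tested on \eqref{eq:example} in \S\,\ref{sec:ex}. Earlier work is discussed in \S\,\ref{sec:disc}. Appendix \ref{app:main} contains the proof, and Appendix \ref{app:time} its extension to time-dependent intensities.

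\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Inequalities between vectors or matrices hold entry-wise. Distributions are row vectors. We put $\|v\|=\sum_x|v(x)|$ for a row vector and $\|K\|=\max_x\sum_{x'}|K(x,x')|$ for a matrix. Then $\|vK\|\le\|v\|\,\|K\|$, and stochastic matrices have norm one. The block of $K$ with rows in $A$ and columns in $C$ is written $K_{AC}$.

\subsection{Stochastic reaction networks}
A reaction network on $n$ species is a possibly infinite set $\mR$ of reactions $r\colon y\to y'$. The reactant $y$ and the product $y'$ lie in $\Z^n_{\ge0}$ and are called complexes, and $\xi_r=y'-y$ is the net change. In an SRN, the reaction $r$ moves the state $x\in\Z^n_{\ge0}$ to $x+\xi_r$ with intensity $\lam_r(x)\ge 0$, where $\sum_r\lam_r(x)<\infty$. We call $r$ \emph{active} at $x$ if $\lam_r(x)>0$.

\begin{assumption}\label{ass1}
A reaction $y\to y'$ is active at $x$ if and only if $x\ge y$.
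\end{assumption}

Given a state $x_0$ and reactions $r_j\colon y_j\to y_j'$, $j=1,\dots,l$, we write $x_j=x_0+\xi_{r_1}+\dots+\xi_{r_j}$. The sequence \emph{can fire} from $x_0$ if each $r_j$ is active at $x_{j-1}$. A set of states is \emph{closed} if no active reaction leads out of it.

\section{Elimination of non-interacting species}\label{sec:elim}

The definitions in this section are those of \cite[\S\,3]{HW}.

\subsection{Fast chains}
Let $\mU$ consist of the last $m$ species. Write states as $x=(z,u)$ with $u\in\Z^m_{\ge0}$, and let $\rho(x)=u$. We suppose that $\mU$ is \emph{non-interacting}, meaning that each complex contains at most one molecule from $\mU$ in total. Fix a set $\mF$ of \emph{fast} reactions, each with $\rho(y)\ne0$. All other reactions are \emph{slow}. In particular, the reactions in
$$\mR_0=\{y\to y'\in\mR\mid\rho(y)=\rho(y')=0\},\quad
\Rin=\{y\to y'\in\mR\mid\rho(y)=0\ne\rho(y')\}$$
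are slow.

\begin{definition}
A \emph{fast chain} is a sequence of reactions $\Gamma=(r_1,\dots,r_l)$, $l\ge2$, such that $r_2,\dots,r_l\in\mF$, $\rho(y_1)=\rho(y_l')=0$, and $\rho(y_j')=\rho(y_{j+1})$ for $1\le j<l$. Its net change is $\xi_\Gamma=\xi_{r_1}+\dots+\xi_{r_l}$.
\end{definition}

In \cite{HW}, fast chains are encoded as the walks from $*_{in}$ to $*_{out}$ in a multi-digraph.

\begin{lemma}\label{lem:chain}
Under Assumption \ref{ass1}, suppose that $(r_1,\dots,r_l)$, $l\ge2$, can fire from $x_0$, where $\rho(x_0)=0$ and $r_2,\dots,r_l\in\mF$. Then each of $x_1,\dots,x_{l-1}$ has exactly one molecule from $\mU$, and the sequence is a fast chain if and only if $\rho(x_l)=0$.
\end{lemma}

\begin{proof}
We have $\rho(y_1)=\rho(x_0)=0$. If $\rho(y_j)=\rho(x_{j-1})$, then $\rho(x_j)=\rho(y_j')$, which has at most one molecule. For $j<l$ we also have $0\ne\rho(y_{j+1})\le\rho(x_j)$, and so $\rho(y_{j+1})=\rho(x_j)$. Both claims follow by induction.
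\end{proof}

\subsection{The reduced SRN}
Let $q(x)=\sum_{r\in\mF}\lam_r(x)$. For a fast chain $\Gamma$ and a state $x_0$ with $\rho(x_0)=0$, put
\begin{equation}\label{eq:Lambda}
\Lambda_\Gamma(x_0)=\lam_{r_1}(x_0)\prod_{j=2}^l\frac{\lam_{r_j}(x_{j-1})}{q(x_{j-1})}
\end{equation}
if $\Gamma$ can fire from $x_0$, and $\Lambda_\Gamma(x_0)=0$ otherwise. In \cite{HW}, the denominator is the sum over the fast reactions that consume the same species of $\mU$ as $r_j$. This sum equals $q(x_{j-1})$, since by Lemma \ref{lem:chain} no other fast reaction is active at $x_{j-1}$.

The \emph{reduced SRN} keeps the reactions of $\mR_0$ and contracts each fast chain $\Gamma$ to one reaction with net change $\xi_\Gamma$ and intensity $\Lambda_\Gamma$. Its $Q$-matrix is therefore given by
\begin{equation}\label{eq:Q0}
Q^0(a,b)=\sum_{r\in\mR_0\colon a+\xi_r=b}\lam_r(a)+\sum_{\Gamma\colon a+\xi_\Gamma=b}\Lambda_\Gamma(a)
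\end{equation}
for $a\ne b$ with $\rho(a)=\rho(b)=0$, with the diagonal chosen to make the row sums zero. We identify a state $z$ of the reduced SRN with $(z,0)$ throughout.

\section{Two-scale SRNs}\label{sec:main}

\subsection{Transient approximation}
Let $\Qf$ and $\Qs$ be the $Q$-matrices of the fast and the slow reactions, respectively. Let $X_\eps$ be the CTMC with $Q$-matrix $Q^\eps=\eps^{-1}\Qf+\Qs$, and $X_0$ the CTMC with $Q$-matrix $Q^0$. Fix a closed set $E$ for which
$$A=\{x\in E\mid\rho(x)=0\}$$
is non-empty. By \eqref{eq:Q0}, $X_0$ cannot leave $A$. As in \cite{HW}, we impose the following condition.

\begin{assumption}\label{ass2}
The set $E$ is finite, and
\begin{equation}\label{eq:mass}
\sum_\Gamma\Lambda_\Gamma(a)=\sum_{r\in\Rin}\lam_r(a)\qquad\text{for all }a\in A.
\end{equation}
\end{assumption}

From now on $\Qf$, $\Qs$ and $Q^0$ are $E\times E$ matrices, with $Q^0$ equal to zero outside $A\times A$. Let $C$ be the set of states in $E\setminus A$ from which $A$ can be reached by fast reactions alone. Define the $E\times E$ matrix $M$ by
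\begin{equation}\label{eq:M}
M_{AC}=\Qs_{AC}\,(-\Qf_{CC})^{-1},\qquad M=0\ \text{ outside }A\times C.
\end{equation}
The inverse exists, see \S\,\ref{app:prep}, and $M=0$ if $C$ is empty. Finally, let
$$L=\max_{x\in E}\sum_{r\notin\mF}\lam_r(x).$$
Neither $M$ nor $L$ depends on $\eps$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass1} and \ref{ass2}, let $\pi$ be a probability distribution on $A$. For all $\eps>0$, $t\ge0$ and $B\subseteq E$,
$$|P_\pi(X_\eps(t)\in B)-P_\pi(X_0(t)\in B)|\le\eps\,\|M\|\,(1+2Lt).$$
Consequently, for every $T>0$,
$$\sup_{t\in[0,T]}|P_\pi(X_\eps(t)\in B)-P_\pi(X_0(t)\in B)|=O(\eps)\quad\text{as }\eps\to0.$$
\end{theorem}

The second statement, for $B\subseteq A$, is \cite[Theorem 4.1]{HW}. That theorem also asks $\mF$ to be proper, that is, every species of $\mU$ should occur in a fast chain. We make no use of this condition. The proof is given in Appendix \ref{app:main}.

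\subsection{Time-dependent intensities}
Now let the intensities depend on $t\in[0,T]$.

\begin{assumption}\label{ass3}
Assumption \ref{ass1} holds at every $t\in[0,T]$, and each function $\lam_r(\cdot,x)$ is Lipschitz on $[0,T]$.
\end{assumption}

The matrices $Q^\eps(t)$, $Q^0(t)$ and $M(t)$ are formed from the intensities at time $t$. The maximum defining $L$ is now taken over $t$ as well.

\begin{theorem}\label{thm:time}
Let Assumption \ref{ass3} hold, and let Assumption \ref{ass2} hold at some time in $[0,T]$. Then $M(\cdot)$ is Lipschitz with respect to $\|\cdot\|$, with constant $\ell$, say. For all probability distributions $\pi$ on $A$ and all $\eps>0$, $t\in[0,T]$ and $B\subseteq E$,
$$|P_\pi(X_\eps(t)\in B)-P_\pi(X_0(t)\in B)|\le\eps\Big((1+2Lt)\max_{s\in[0,T]}\|M(s)\|+\frac{\ell t}2\Big).$$
\end{theorem}

This contains the extension in \cite[\S\,4.2]{HW}, where the intensities are $C^1$ with Lipschitz derivatives. The proof is given in Appendix \ref{app:time}.

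\section{An example}\label{sec:ex}

The order $\eps$ and the linear growth in $t$ are both attained.

\begin{example}
Return to \eqref{eq:example} with $\mU=\{U\}$. Listing states by the molecules present, let $a=S_1$, $c=U+S_2$ and $d=U$. The set $E=\{a,c,d\}$ is closed, $A=\{a\}$ and $C=\{c\}$. Both sides of \eqref{eq:mass} equal $\kappa_1$, and $X_0$ stays at $a$. Furthermore, $\|M\|=\kappa_1/\kappa_2$ and $L=\max(\kappa_1,\kappa_3)$. The forward equation gives
\begin{align*}
P_a(X_\eps(t)=c)&=\kappa_1\int_0^te^{-(\kappa_2/\eps+\kappa_3)(t-s)}P_a(X_\eps(s)=a)\,ds,\\
P_a(X_\eps(t)=d)&=\kappa_3\int_0^tP_a(X_\eps(s)=c)\,ds.
\end{align*}
By Theorem \ref{thm:main}, $P_a(X_\eps(s)=a)\to1$ uniformly on compact intervals. Hence $\eps^{-1}P_a(X_\eps(t)=c)$, which is at most $\kappa_1/\kappa_2$, tends to $\kappa_1/\kappa_2$ for $t>0$. By dominated convergence, for fixed $t>0$,
$$P_a(X_0(t)=a)-P_a(X_\eps(t)=a)=\eps\,\|M\|\,(1+\kappa_3t)+o(\eps).$$
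For $\kappa_3\ge\kappa_1$, the bound of Theorem \ref{thm:main} is thus asymptotically within a factor two of the true error.
\end{example}

\section{Relation to earlier work and discussion}\label{sec:disc}

The reduced SRN and the $O(\eps)$ approximation are due to Hoessly and Wiuf \cite{HW}. Their proof takes the error estimate from \cite[Theorem 4.45]{YZ}, which rests on an outer expansion matched with initial-layer corrections. To apply it, they split the state space into absorbing, recurrent and transient states of $\Qf$. They then use a surrogate chain to locate a closed set of the aggregated limit chain, and identify the limit on that set as a watched Markov chain. In our proof, Lemma \ref{lem:key} replaces the identification, and the computation in \S\,\ref{app:proof} replaces the theorem from \cite{YZ}.

Two other general results are close. Jia \cite{Jia} gives a probabilistic proof of convergence, without a rate, for irreducible chains whose fast states are transient in the limit. Burgarth et al.\ \cite[Theorem 1]{BFNPY} obtain an $O(\eps)$ approximation of $e^{tQ^\eps}$ for a class of constant matrices that includes all finite $Q$-matrices. This is the most direct earlier route to the rate that we know of. It uses the spectral projections and the reduced resolvent of $\Qf$, together with a decay estimate for the remaining spectrum, and one would still have to identify the limit with \eqref{eq:Q0}. Our proof needs no spectral theory and no estimate of an initial layer, and it covers time-dependent intensities at the cost of one extra term.

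The tools we use are not new. First-order correctors are standard in averaging theory \cite{Kurtz,PS}, and $\mu_0M$ solves the equation for the first-order outer term in \cite{YZ}. Bounding the error of a reduced Markov chain by its residual in the forward equation is the content of \cite[Theorem 5]{MS}. The expression for $Q^0_{AA}$ found in Lemma \ref{lem:key} is a stochastic complement \cite{Meyer}, and versions of it occur in \cite{HW,Jia}. What we add is the observation that, by \eqref{eq:mass}, a corrector supported on $C$ suffices on all of $E$. The states outside $A\cup C$ then enter only through the residual, where the trivial bound is enough.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Preparations}\label{app:prep}
On $C$ we have $q>0$. Let $D$ be the diagonal matrix with entries $q(x)$, $x\in C$, and let
$$\Pi(x,x')=\sum_{r\in\mF\colon x+\xi_r=x'}\frac{\lam_r(x)}{q(x)},\qquad x\in C,\ x'\in E,$$
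be the jump probabilities of the fast reactions. Then $-\Qf_{CC}=D(I-\Pi_{CC})$ and $\Qf_{CA}=D\,\Pi_{CA}$. From each state of $C$, the set $A$ is reached with positive probability within $|C|$ jumps, so $\|\Pi_{CC}^{|C|}\|<1$. Hence $\Qf_{CC}$ is invertible, and
\begin{equation}\label{eq:series}
M_{AC}=\sum_{k\ge0}\Qs_{AC}\,\Pi_{CC}^k\,D^{-1}\ge0.
\end{equation}

\begin{lemma}\label{lem:key}
The matrices $K=\Qs+M\Qf$ and $Q^0$ agree in every row $a\in A$.
\end{lemma}

\begin{proof}
\emph{Columns in $C$.} By \eqref{eq:M}, $K_{AC}=\Qs_{AC}+M_{AC}\Qf_{CC}=0$.

\emph{Columns in $A$.} For $b\in A$, we claim that
\begin{equation}\label{eq:paths}
(M\Qf)(a,b)=\sum_{k\ge0}\big(\Qs_{AC}\,\Pi_{CC}^k\,\Pi_{CA}\big)(a,b)=\sum_{\Gamma\colon a+\xi_\Gamma=b}\Lambda_\Gamma(a).
\end{equation}
The first equality follows from \eqref{eq:series}. For the second, multiply out the matrices. This gives one term of the form \eqref{eq:Lambda} for each sequence of a slow reaction followed by $k+1$ fast reactions that can fire from $a$, has its intermediate states in $C$, and ends in $b$. By Lemma \ref{lem:chain}, each such sequence is a fast chain. Conversely, if a fast chain can fire from $a$, then it ends in $A$, and its intermediate states lie in $E\setminus A$ and lead to $A$ by fast reactions, so they lie in $C$. This proves \eqref{eq:paths}.

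The reactions active at $a$ belong either to $\mR_0$ and stay in $A$, or to $\Rin$ and leave $A$. Therefore \eqref{eq:Q0} and \eqref{eq:paths} give $K(a,b)=Q^0(a,b)$ for $b\in A\setminus\{a\}$, and
\begin{equation}\label{eq:rowsum}
\sum_{b\in A}K(a,b)=-\sum_{r\in\Rin}\lam_r(a)+\sum_\Gamma\Lambda_\Gamma(a).
\end{equation}
This is zero by \eqref{eq:mass}, so $K(a,a)=Q^0(a,a)$ as well.

\emph{Other columns.} For $d\notin A\cup C$ we have $K(a,d)\ge0$, because $M\ge0$ and only off-diagonal entries of $\Qs$ and $\Qf$ are involved. The rows of $K$ sum to zero, as those of $\Qs$ and $\Qf$ do. In row $a$, the entries in $A\cup C$ already sum to zero. Hence $K(a,d)=0$.
\end{proof}

\subsection{The proof}\label{app:proof}
Let $\mu_\eps(t)$ and $\mu_0(t)$ be the distributions of $X_\eps(t)$ and $X_0(t)$. The vector $\mu_0$ is supported on $A$, where no fast reaction is active, so $\mu_0\Qf=0$. By Lemma \ref{lem:key}, $\mu_0'=\mu_0Q^0=\mu_0(\Qs+M\Qf)$. Thus $v=\mu_0+\eps\mu_0M$ satisfies
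$$vQ^\eps=\mu_0(\Qs+M\Qf)+\eps\mu_0M\Qs=\mu_0'+\eps\mu_0M\Qs=v'+\eps g,$$
where
\begin{equation}\label{eq:g}
g=\mu_0M\Qs-(\mu_0M)'.
\end{equation}
Let $P(s,t)=e^{(t-s)Q^\eps}$. The function $s\mapsto v(s)P(s,t)$ has derivative $-\eps g(s)P(s,t)$. Integrating over $[0,t]$ and using $\pi P(0,t)=\mu_\eps(t)$, we obtain
\begin{equation}\label{eq:error}
\mu_\eps(t)-\mu_0(t)=\eps\Big(\mu_0(t)M-\pi MP(0,t)+\int_0^tg(s)P(s,t)\,ds\Big).
\end{equation}
The total jump rates of $\Qs$ are at most $L$, and by \eqref{eq:Q0} and \eqref{eq:mass} so are those of $Q^0$. Hence both matrices have norm at most $2L$, and $g=\mu_0(M\Qs-Q^0M)$ has norm at most $4L\|M\|$. As $P(s,t)$ is stochastic, \eqref{eq:error} yields
$$\|\mu_\eps(t)-\mu_0(t)\|\le2\eps\,\|M\|\,(1+2Lt).$$
On any set $B$, two probability distributions differ by at most half the norm of their difference. This proves Theorem \ref{thm:main}.\qed

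\section{Proof of Theorem \ref{thm:time}}\label{app:time}

By Assumption \ref{ass3}, the reactions active at a state do not depend on $t$, and so neither does $C$. The derivation of \eqref{eq:rowsum} and of $K_{AC}=0$ did not use \eqref{eq:mass}. Since the rows of $K$ sum to zero, \eqref{eq:mass} holds at a given time if and only if
$$K(a,d)=\Qs(a,d)+\sum_{k\ge0}\sum_{x\in C}\big(\Qs_{AC}\,\Pi_{CC}^k\big)(a,x)\,\Pi(x,d)$$
vanishes for all $a\in A$ and $d\notin A\cup C$. All terms are non-negative, and whether they vanish depends only on which reactions are active. Hence \eqref{eq:mass}, and with it Lemma \ref{lem:key}, holds at every $t\in[0,T]$.

Only finitely many reactions are active on $E$, since $y\le x$ and $x+y'-y\in E$ leave finitely many choices of $y\to y'$ for each $x\in E$. So $\Qf(\cdot)$ and $\Qs(\cdot)$ are Lipschitz. The determinant of $\Qf_{CC}(t)$ is continuous and non-zero on $[0,T]$, and therefore bounded away from zero. By Cramer's rule $M(\cdot)$ is Lipschitz, and by Lemma \ref{lem:key} so is $Q^0(\cdot)$.

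Now let $P(s,t)$ be the transition matrix of $X_\eps$ from time $s$ to time $t$. It is stochastic and satisfies the backward equation $\partial_sP(s,t)=-Q^\eps(s)P(s,t)$. With $v$ and $g$ defined as in \S\,\ref{app:proof} and \eqref{eq:g}, the function $s\mapsto v(s)P(s,t)$ is Lipschitz, and the same computation shows that its derivative is $-\eps g(s)P(s,t)$ almost everywhere. Thus \eqref{eq:error} holds, with $M(t)$ in the first term and $M(0)$ in the second. This time
$$g=\mu_0(M\Qs-Q^0M-M'),\qquad\text{so}\qquad\|g\|\le4L\max_{s\in[0,T]}\|M(s)\|+\ell$$
almost everywhere. Taking norms in \eqref{eq:error} and halving gives the stated bound.\qed

\begin{thebibliography}{10}

\bibitem{BFNPY}
D.~Burgarth, P.~Facchi, H.~Nakazato, S.~Pascazio, and K.~Yuasa.
Generalized adiabatic theorem and strong-coupling limits.
\emph{Quantum}, 3:152, 2019. arXiv:1807.02036.

\bibitem{CW}
D.~Cappelletti and C.~Wiuf.
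Elimination of intermediate species in multiscale stochastic reaction networks.
\emph{Ann. Appl. Probab.}, 26(5):2915--2958, 2016.

\bibitem{FLWW}
E.~Feliu, C.~Lax, S.~Walcher, and C.~Wiuf.
Quasi-steady-state and singular perturbation reduction for reaction networks with noninteracting species.
\emph{SIAM J. Appl. Dyn. Syst.}, 21, 2022. arXiv:1908.11270.

\bibitem{HW}
L.~Hoessly and C.~Wiuf.
Fast reactions with non-interacting species in stochastic reaction networks.
\emph{Math. Biosci. Eng.}, 19(3):2720--2749, 2022. Numbering refers to arXiv:2110.13235.

\bibitem{Jia}
C.~Jia.
Reduction of Markov chains with two-time-scale state transitions.
\emph{Stochastics}, 88(1):73--105, 2016. arXiv:1311.2196.

\bibitem{Kurtz}
T.~G. Kurtz.
A limit theorem for perturbed operator semigroups with applications to random evolutions.
\emph{J. Funct. Anal.}, 12:55--67, 1973.

\bibitem{Meyer}
C.~D. Meyer.
Stochastic complementation, uncoupling Markov chains, and the theory of nearly reducible systems.
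\emph{SIAM Rev.}, 31(2):240--272, 1989.

\bibitem{MS}
F.~Michel and M.~Siegle.
Formal error bounds for the state space reduction of Markov chains.
arXiv:2403.07618, 2024.

\bibitem{PS}
G.~A. Pavliotis and A.~M. Stuart.
\emph{Multiscale Methods: Averaging and Homogenization}.
Springer, 2008.

\bibitem{YZ}
G.~G. Yin and Q.~Zhang.
\emph{Continuous-Time Markov Chains and Applications: A Two-Time-Scale Approach}.
Springer, second edition, 2013.

\end{thebibliography}

\end{document}
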